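\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\renewcommand{\P}{\mathbb P}
\newcommand{\sC}{\mathcal C}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sI}{\mathcal I}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sK}{\mathcal K}
\newcommand{\sM}{\mathcal M}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sR}{\mathcal R}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\gm}{\mathfrak m}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tC}{\widetilde C}
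\newcommand{\tOm}{\widetilde\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\into}{\hookrightarrow}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\lt}{\mathrm{lt}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{introthm}{Theorem \ref{main}}
\newtheorem*{introcor}{Corollary \ref{nodal}}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\title[Flat deformations of Lagrangian subvarieties]{Flat deformations of singular Lagrangian subvarieties along the Hodge locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

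\begin{document}

\begin{abstract}
Let $Y$ be a connected Lagrangian subvariety of an irreducible symplectic manifold $X$. Assume that $Y$ is locally a product of reduced plane curves, with arbitrary singularities. We prove that the flat deformations of the pair $(X,Y)$ are unobstructed and that $Y$ deforms over the entire Hodge locus of its class. We recover Lehn's theorem on locally trivial deformations of normal crossing subvarieties and obtain a criterion for smoothability. The statement fails for Cohen--Macaulay singularities.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

By a theorem of Voisin \cite{Vo92}, a connected Lagrangian submanifold $Y$ of an irreducible symplectic manifold $X$ survives in precisely those small deformations of $X$ in which $[Y]$ remains a Hodge class. We prove the same statement for a class of singular subvarieties, allowing their singularities to deform.

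Let $\dim X=2n$, let $M=\Def(X)$, and let $\omega_t$ be the class of the symplectic form at $t\in M$. For a Lagrangian subvariety $i:Y\into X$ with smooth normalization $\nu:\tY\to Y$ put $j=i\circ\nu$. There are three natural subsets
\[
M_Y\ \subset\ M'_Y=\{t\in M: j^*\omega_t=0\}\ \subset\ M_{[Y]}
\]
of $M$. The first is the locus over which $Y$ deforms locally trivially, and the last is the Hodge locus of $[Y]$. Lehn \cite[Theorem 4.3]{Le16} proved that $M_Y=M'_Y$ if $Y$ has normal crossings. Both inclusions can be strict, already on K3 surfaces. This happens to the first one for cuspidal curves \cite[Example 5.8]{Le16}. It happens to the second one for reducible curves, because over $M'_Y$ the class of every single component stays a Hodge class.

To reach all of $M_{[Y]}$ we therefore use the space $\Def(i)$ of all flat deformations of $i$, with its forgetful map $p:\Def(i)\to M$. Call a variety \emph{polyplanar} if each of its germs is isomorphic to a product of germs of reduced plane curves. Smooth factors are allowed, and no compatibility with the symplectic form is required.

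\begin{introthm}
Let $i:Y\into X$ be a connected polyplanar Lagrangian subvariety of an irreducible symplectic manifold. Then $\Def(i)$ and $M_{[Y]}$ are smooth, $p$ is a submersion onto $M_{[Y]}$, and
\[
\codim_M M_{[Y]}=\rk\Bigl(H^2(X,\C)\xrightarrow{\ \cup[Y]\ }H^{2n+2}(X,\C)\Bigr).
\]
In particular, the Douady space of $X$ is smooth at $Y$.
\end{introthm}

Every Lagrangian subvariety with hypersurface singularities is polyplanar. This covers normal crossings, and also the reductions of the general singular fibers of a Lagrangian fibration \cite{HO09}, including the types II, III and IV. A Lagrangian local complete intersection is polyplanar as soon as it has normal crossings in codimension one; see Proposition \ref{classes}. On the other hand, the theorem fails for a Cohen--Macaulay surface which has normal crossings outside a single point. In Example \ref{counter}, no multiple of its class stays effective on the Hodge locus.

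The proof also shows which nodes can be smoothed. The answer involves the \emph{balanced} divisors on $\tY$, defined in \ref{residues}. For normal crossing $Y$, these are the divisors supported over the double locus which have opposite coefficients on its two sheets.

\begin{introcor}
Let $Y\subset X$ be a connected Lagrangian local complete intersection with normal crossings in codimension one. Then $Y$ can be smoothed by a small deformation of $(X,Y)$ if and only if some balanced divisor with support $\nu^{-1}(Y^{\rm sing})$ has its class in $j^*H^2(X,\C)$. Moreover, the space $\Def^\lt(i)$ of locally trivial deformations is smooth, and $M_Y=M'_Y$.
\end{introcor}

The last assertion contains Lehn's theorem. The closest earlier work on deformations which are not locally trivial is by H\"oring, Lazi\'c and Lehn \cite{HLL}. Using log structures, they prove an unobstructedness theorem in the normal crossing setting and smooth Lagrangians that resemble corank one degenerations of abelian varieties. We claim no priority for unobstructedness in the normal crossing case. Our contribution is the surjectivity onto $M_{[Y]}$, together with the passage to arbitrary plane curve singularities and their products.

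As in \cite{Le16}, smoothness comes from the $T^1$-lifting principle of Ran and Kawamata \cite{Ra92,Ka92}. We describe deformations of $X$ by Hamiltonian cocycles, as in \cite{KV}, and those of $Y$ by the Lagrangian de Rham complex of Sevenheck and van Straten \cite{SvS03}; for the local theory see also \cite{Ga05,SvS04}. The main difficulty is that $Y$ need not be Du Bois, so that $H^1(\sO_Y)$ is not controlled by Hodge theory. We show that the transversal singularities have finite monodromy, and then treat the excess part of $H^1(\sO_Y)$ by the maximum principle on the singular locus. The Hodge locus is identified by extending Voisin's Hodge index argument \cite[Lemme 1.5]{Vo92} to reducible $Y$.

Section \ref{local} contains the local theory and section \ref{monodromy} the results on monodromy. We prove unobstructedness in section \ref{unobstructed} and the main theorem in section \ref{formula}. Applications and the counterexample are in section \ref{applications}.

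\section*{Notations and conventions}

Varieties are reduced complex spaces and may be reducible. A subvariety of $(X,\omega)$ is Lagrangian if it has pure dimension $n$ and $\omega$ vanishes on its smooth part. We write $v_g=\{g,\cdot\}$ for the Hamiltonian field of $g$. The letters $A,A'$ denote local Artinian $\C$-algebras, and a subscript $A$ is dropped when $A=\C$. Deformation spaces are germs. In particular, $\Def(i)$ is the germ at $Y$ of the relative Douady space of the Kuranishi family. We do not track the sign conventions for coboundary maps.

We use two facts about a Lagrangian subvariety $Y\subset X$.
\begin{enumerate}
\item[(F1)] $Y$ is projective \cite[Theorem 1.1]{Le16}.
\item[(F2)] If $\tY$ is smooth, then $\nu^*$ is injective on the subspace of $H^2(Y,\C)$ spanned by $i^*H^2(X,\C)$ and the Chern classes of line bundles on $Y$. In particular $i^*\omega=i^*\bar\omega=0$.
\end{enumerate}
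The second fact is the weight argument used in \cite{Le16}. By (F1), the classes in question are pulled back from a product of $X$ with projective spaces. By strictness, they meet $\ker\nu^*=W_1H^2(Y)$ only in $0$; see \cite{Fu80,PS}.

\section{Polyplanar singularities}\label{local}

In sections \ref{local}--\ref{formula}, $Y\subset X$ is a connected polyplanar Lagrangian subvariety. It is a local complete intersection and $\tY$ is smooth. Let $\Sigma$ be the singular locus of $Y$, and let $\Sigma^\circ\subset\Sigma$ be the set of points with exactly one singular factor. The complement $\Sigma\setminus\Sigma^\circ$ has codimension at least two in $Y$.

\subsection{Lagrangian deformations}
A \emph{Lagrangian deformation} over $A$ consists of a flat deformation $\sY\subset\sX$ of $i$ and a closed relative $2$-form $\omega_A$ lifting $\omega$, such that the ideal $\sI$ of $\sY$ satisfies $\{\sI,\sI\}\subset\sI$.

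A relative $1$-form $\theta$ on $\sY$ gives the normal field $g\mapsto\theta(v_g)$. Over $Y^\reg$ this identifies $\Omega^1_{\sY/A}$ with the normal bundle $\sN_A$. We may thus view sections of $\bigwedge^k\sN_A$ as $k$-forms with poles along $\Sigma$. They form a complex under $d$. The first order deformation of $\sY$ given by $\theta\in\sN_A$ is Lagrangian if and only if $d\theta=0$. These are the computations of \cite[\S\S2--3]{SvS03}, which are valid over $A$. Put
\[
\sZ_A=\ker\bigl(d:\sN_A\to\textstyle\bigwedge^2\sN_A\bigr),\qquad \sH_A=\sZ_A/d\sO_\sY .
\]

A \emph{chart} is a system of relative coordinates $z_a=(x_a,y_a)$, $1\le a\le n$, in which
\[
\omega_A=\sum dx_a\wedge dy_a,\qquad \sI=\bigl(f_1(z_1),\dots,f_n(z_n)\bigr).
\]
Let $\sC_a=\{f_a=0\}$ and let $C_a$ be its closed fiber. We take the chart so small that $C_a$ is a union of branches through the origin and is smooth elsewhere. For singular $C_a$ put $\Sigma_a=Y\cap\{z_a=0\}$. Let $N_a$ be the module of Rosenlicht differentials of $\sC_a$, generated by $dx_a/\partial_{y_a}f_a=-dy_a/\partial_{x_a}f_a$. In a chart, $\bigwedge^\bullet\sN_A$ is the exterior tensor product of the complexes $[\sO_{\sC_a}\to N_a]$.

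\begin{lemma}\label{kunneth}
Let $C_1,\dots,C_n$ be reduced plane curve germs. Let $\sE_a$ be the module of Rosenlicht differentials of $C_a$, or the module $\tOm_{C_a}=\Omega^1_{C_a}/\mathrm{torsion}$. Then the cohomology at the origin of the exterior tensor product of the complexes $[\sO_{C_a}\to\sE_a]$ is the tensor product of their cohomologies.
\end{lemma}

\begin{proof}
On a small contractible Stein representative $U_a$, the map $d:\sO(U_a)\to\sE_a(U_a)$ has kernel $\C$ and the same finite-dimensional cokernel as on stalks. This complex of nuclear Fr\'echet spaces is therefore the topological direct sum of its cohomology and a contractible complex. Sections over $\prod U_a$ are given by the completed tensor product, which preserves such decompositions. Now shrink the $U_a$.
\end{proof}

\begin{proposition}\label{charts}
Every Lagrangian deformation has a chart centered at any given point of $Y$. The kernel of $d$ on $\sO_\sY$ is $A$, and in a chart
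\begin{equation}\label{Hchart}
\sH_A=\bigoplus_a (H_a)_{\Sigma_a},\qquad H_a=N_a/d\sO_{\sC_a},
\end{equation}
where $(H_a)_{\Sigma_a}$ is the constant sheaf on $\Sigma_a$. The sheaves $\sH_A$ and $\sZ_A$ are flat over $A$ and compatible with base change.
\end{proposition}

\begin{proof}
Suppose first that a chart is given. The map $\sO_{\sC_a}/A\to N_a$ of flat $A$-modules is injective modulo $\gm_A$, so it is injective with flat cokernel. Consider the natural map from the tensor product over $A$ of the stalks of $[\sO_{\sC_a}\to N_a]$ to the stalk of $\bigwedge^\bullet\sN_A$. By Lemma \ref{kunneth} it is a quasi-isomorphism modulo $\gm_A$. All terms are flat, so it is a quasi-isomorphism. This proves everything except the existence of charts.

\emph{Charts over $\C$.} We use Moser's method, in the manner of Givental's relative Darboux theorem \cite{Gi}. Write the germ of $Y$ as $Y''\times\C^{n-r}$, where $Y''$ is a product of $r$ singular curves. An element of the ideal with nonzero differential can be taken as a Darboux coordinate, and its flow splits off a smooth factor \cite[\S4]{SvS03}. Repeating this gives a symplectic splitting $Y=Y'\times\C^{n-r}$ with $Y'\subset\C^{2r}$. In both decompositions, $\{0\}\times\C^{n-r}$ is the locus of embedding dimension $n+r$. So the projection to $Y''$ from the first one and the projection to $\C^{n-r}$ from the second one together give an isomorphism $Y\cong Y''\times\C^{n-r}$. Hence $Y'\cong Y''$.

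We may therefore assume that $Y=\prod C_a\subset(\C^2)^n$ with all $C_a$ singular, so that its ideal $I$ lies in $\gm^2$. Let $d\lambda=\omega$. The exterior product of the complexes $[\sO_{C_a}\to\tOm_{C_a}]$ has torsion free terms, so $\lambda$ is a cocycle in it. By Lemma \ref{kunneth},
\[
\lambda=dF+\sum\pr_a^*\lambda_a+\beta,\qquad \beta\in I\,\Omega^1_X+\sum\sO_X\pr_a^*W_a ,
\]
where the $\lambda_a$ are $1$-forms on $\C^2$ and $W_a=\ker(\Omega^1_{\C^2}\to\tOm_{C_a})$. The restriction of $\beta$ to the $a$-th coordinate plane lies in $W_a$. Absorbing it into $\lambda_a$, we may assume that it is zero. Forms in $W_a$ vanish at $0$, since a singular curve is not a leaf of a nonsingular foliation. The linear part of $\beta$ is thus a sum of forms pulled back from the planes, and so it is zero.

It follows that the forms $\omega_s=\omega-s\,d\beta$, $0\le s\le1$, are symplectic near $0$, and $Y$ is Lagrangian for each of them. The vector field which is $\omega_s$-dual to $\beta$ vanishes at $0$ and is tangent to $Y$. Its flow preserves $Y$ and transforms $\omega$ into $\omega_1=\sum\pr_a^*d\lambda_a$. It remains to choose Darboux coordinates in each plane.

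\emph{Charts over $A$.} Let $0\neq\eps\in\gm_A$ with $\eps\gm_A=0$. By induction there is a chart over $A/(\eps)$. By the Poincar\'e lemma its coordinates lift to Darboux coordinates over $A$. Lift the $f_a(z_a)$ as well. Then $\sI=(f_a+\eps\theta(v_{f_a}))_a$ for some $\theta\in\sN$, and $\{\sI,\sI\}\subset\sI$ means that $d\theta=0$. By \eqref{Hchart} over $\C$ we have $\theta=dh+\sum\pr_a^*\theta_a$. The symplectic coordinate change $1\pm\eps v_h$ removes $dh$, and we obtain a chart.
\end{proof}

\subsection{Residues}\label{residues}
Let $\sJ\subset\sO_\sY$ be the radical ideal of $\Sigma$. Let $\sM_A=\bigcup_k\mathcal{H}om(\sJ^k,\sO_\sY)$ be the sheaf of meromorphic functions with poles along $\Sigma$. We define a sheaf of principal parts and a sheaf of Cartier divisors by
\[
\sP_A=\{h\in\sM_A: dh\in\sN_A\}/\sO_\sY,\qquad
\sD_A=\{u\in\sM_A^\times: du/u\in\sN_A\}/\sO_\sY^\times .
\]
They map to $\sH_A$ by $d$ and $d\log$. Let $P_a$ and $D_a$ be the corresponding groups for the germ $\sC_a$. In a chart, pullback gives maps $\bigoplus(P_a)_{\Sigma_a}\to\sP_A$ and $\bigoplus(D_a)_{\Sigma_a}\to\sD_A$. These are isomorphisms over $\Sigma^\circ$. Indeed, by \eqref{Hchart} we can there modify $h$ by a holomorphic function, or $u$ by a unit, so that it depends on $z_a$ only.

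None of $\sP_A,\sD_A,\sH_A$ has a nonzero local section supported on $\Sigma\setminus\Sigma^\circ$. For the first two this holds because $\sY$ is Cohen--Macaulay, and for the third by \eqref{Hchart}.

Let $B_a$ be the set of branches of $C_a$, viewed as a finite subset of the normalization $\tC_a$. Let $R_a$ be the group of divisors of degree zero supported on $B_a$. The meromorphic functions on a branch of $\sC_a$ form a ring $A\{t\}[t^{-1}]$. So an element of $N_a$ has a residue in $A$ on each branch, and these residues add up to zero by the residue theorem. The resulting sequence
\begin{equation}\label{resseq}
P_a\xrightarrow{\ d\ }H_a\xrightarrow{\ \res\ }R_a\otimes A\longrightarrow0
\end{equation}
is exact. In the middle, this says that a form without residues has a meromorphic primitive. On the right, it follows from Nakayama's lemma, since a form on $\tC_a$ with simple poles in $B_a$ and total residue zero is a Rosenlicht differential.

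The map $\res\circ\, d\log:D_a\to R_a$ is surjective too. Given $\rho\in R_a$, choose $\theta\in N_a$ with residue $\rho$ whose reduction modulo $\gm_A$ has simple poles. The higher polar coefficients of $\theta$ are nilpotent, so $\exp\int\theta$ is meromorphic.

Residues are periods over small loops in $Y^\reg$ and hence do not depend on the chart. Let $\sR$ be the sheaf on $Y$ of those integral divisors on $\tY$ which are locally residues of sections of $\sZ$. In a chart, $\sR=\bigoplus(R_a)_{\Sigma_a}$. We call the elements of
\[
R=H^0(Y,\sR)
\]
\emph{balanced divisors}. Thus a divisor on $\tY$ is balanced if in each chart it has the form $\sum\pr_a^*\rho_a$ with $\rho_a\in R_a$. Finally, put $\sH'_A=\ker(\res:\sH_A\to\sR\otimes A)$. By \eqref{resseq}, this sheaf is compatible with base change.

\section{Monodromy along the singular locus}\label{monodromy}

Fix a Lagrangian deformation over $A$. By an \emph{isomorphism of germs} we mean an $A$-isomorphism between the germs of $(\sX,\omega_A,\sY)$ at two points of $\Sigma^\circ$. Smooth Lagrangian germs of the same dimension are isomorphic. So in a chart, any two points of $\Sigma_a\cap\Sigma^\circ$ are related by an isomorphism of germs which is the identity in the variable $z_a$.

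\begin{lemma}\label{finite}
Let $y\in\Sigma^\circ$. The automorphism group of the germ at $y$ acts on the stalks of $\sP_A$, $\sD_A$ and $\sH_A$ through a finite quotient.
\end{lemma}

\begin{proof}
Let $G$ be the group of $A$-automorphisms of $\widehat\sO_{\sX,y}$ which preserve the Poisson bracket and $\widehat\sI$. It is a pro-algebraic group over $\C$. The kernel of its action on $\gm/\gm^2$ is pro-unipotent, so the identity component $G^0$ has finite index.

An element of the Lie algebra of $G$ is a formal Hamiltonian field $v_g$ with $\{g,\widehat\sI\}\subset\widehat\sI$, that is, with $dg=0$ in $\widehat\sN_A$. Such a $g$ is constant on $\sY$. Over $\C$ this is seen on the normalization, and over $A$ it follows by flatness. We may therefore take $g\in\widehat\sI$.

Let $h$ and $u$ represent elements of $\sP_{A,y}$ and $\sD_{A,y}$. They lie in $V=\mathcal{H}om(\sJ^k,\sO_\sY)_y$ for some $k$, and $G$ acts algebraically on each $V/\gm^lV$. By definition, $v_g(h)\in\widehat\sO_{\sY,y}$ and $v_g(u)\in u\widehat\sO_{\sY,y}$ for all $g\in\widehat\sI$. Hence $G^0$ fixes $h$ modulo $\widehat\sO_{\sY,y}$ and preserves $u\widehat\sO_{\sY,y}$. By faithful flatness of completion, a convergent automorphism in $G^0$ fixes the classes of $h$ and $u$. Finally, by \ref{residues} the images of $\sP_{A,y}$ and $\sD_{A,y}$ generate the $A$-module $\sH_{A,y}$.
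\end{proof}

\begin{lemma}\label{split}
Let $\varphi:\sF\to\sG$ be one of the surjections
\[
\sD_A\to\sR,\qquad \sP_A\to\sH'_A,\qquad \sH'_A\to\sH'_{A'},
\]
where $A'$ is a quotient of $A$. Then there are an integer $e>0$ and a morphism of sheaves of abelian groups $s:\sG\to\sF$ with $\varphi\circ s=e\cdot\mathrm{id}$.
\end{lemma}

\begin{proof}
As $Y$ is covered by finitely many charts, the germs at points of $\Sigma^\circ$ fall into finitely many isomorphism classes. Choose a point $y$ in each class. The map $\varphi_y$ has an additive section, because either its target is free abelian or it is $\C$-linear. Sum the conjugates of this section under the finite group of Lemma \ref{finite}, and transport the result to the other points of the class. After passing to a common multiple, we get maps $s_y:\sG_y\to\sF_y$ for all $y\in\Sigma^\circ$ which satisfy $\varphi_ys_y=e\cdot\mathrm{id}$ and commute with all isomorphisms of germs.

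In a chart, the stalks of $\sF$ and $\sG$ along $\Sigma_a\cap\Sigma^\circ$ are groups $F_a$ and $G_a$ attached to $\sC_a$. By the remark preceding Lemma \ref{finite}, $s_y$ is the same map $G_a\to F_a$ at all of these points. On the whole chart we thus obtain a morphism
\[
\sG=\bigoplus(G_a)_{\Sigma_a}\longrightarrow\bigoplus(F_a)_{\Sigma_a}\longrightarrow\sF .
\]
The morphisms from two charts agree over $\Sigma^\circ$. They agree everywhere, since $\sF$ has no sections supported on $\Sigma\setminus\Sigma^\circ$.
\end{proof}

The exact sequence $0\to A\to\sO_\sY\to\sZ_A\to\sH_A\to0$ defines a map
\[
\partial_A:H^0(\sH_A)\to H^2(Y,A).
\]
If a section is represented by forms $\theta_k$ with $\theta_k-\theta_l=dh_{kl}$, then its image is the class of $h_{kl}+h_{lm}+h_{mk}$. The next result shows that the image of $\partial_A$ does not vary with the deformation.

\begin{proposition}\label{boundary}
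There is a homomorphism $c:R\to H^2(Y,\Q)$ with the following properties. Its values are rational multiples of Chern classes of line bundles, and $\nu^*c(\rho)=[\rho]$. For every Lagrangian deformation, $\res:H^0(\sH_A)\to R\otimes A$ is surjective and
\[
\partial_A=2\pi\sqrt{-1}\,(c\otimes A)\circ\res .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{split}, a global section of $\sH'_A$ lifts to a global section $(h_k)$ of $\sP_A$. We may then take $h_{kl}=h_k-h_l$, so $\partial_A$ vanishes on $H^0(\sH'_A)$.

Let $\rho\in R$. Lemma \ref{split} provides a Cartier divisor $s(\rho)=(u_k)$ on $\sY$. Let $L$ be the restriction of its line bundle to $Y$, so that $\nu^*L=\sO(e\rho)$. The forms $\frac1e\,du_k/u_k$ define a section of $\sH_A$ with residue $\rho$, and $\partial_A$ maps it to $\frac{2\pi\sqrt{-1}}{e}c_1(L)$. This proves the assertions with $c(\rho)=\frac1ec_1(L)$. Reduction modulo $\gm_A$ shows that $c$ is determined by $\partial_\C$. So it does not depend on the deformation.
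\end{proof}

Now let $A=\C$. Put $\sQ=\nu_*\sO_{\tY}/\sO_Y$, and recall that $T^1_Y$ is the cokernel of $\Omega^1_X|_Y\cong T_X|_Y\to\sN$.

\begin{proposition}\label{maximum}
Every global section of $\sQ$ is a section of $\sP$. Every global section of $T^1_Y$ is locally the image of a section of $\sZ$.
\end{proposition}

\begin{proof}
Let $\sE$ be $\sQ$ or $T^1_Y$. Over $\Sigma^\circ$, let $\E\subset\sE$ be $\sQ\cap\sP$ in the first case and the image of $\sH$ in the second. Along $\Sigma_a\cap\Sigma^\circ$, a chart identifies
\[
\sE=E_a\otimes_\C\sO_{\Sigma_a},\qquad \E=E_a\otimes1,
\]
where $E_a$ is the finite-dimensional space $\sO_{\tC_a}/\sO_{C_a}$, respectively $T^1_{C_a}$. So $\E$ is a local system on $\Sigma^\circ$. Its parallel transport is induced by isomorphisms of germs, so its monodromy is finite by Lemma \ref{finite}. The local subsystems $\E^k=\E\cap\sJ^k\sE$ satisfy
\[
\sJ^k\sE/\sJ^{k+1}\sE=(\E^k/\E^{k+1})\otimes_\C\sO_{\Sigma^\circ}
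\]
over $\Sigma^\circ$. These bundles therefore carry flat Hermitian metrics.

The normalization $\widetilde\Sigma$ of $\Sigma$ is a compact manifold, given in a chart by $\coprod_a\prod_{b\ne a}\tC_b$. Call a section of $\sE$ over $\Sigma^\circ$ \emph{regular} if, in each chart, its coefficients in a basis of $E_a$ extend holomorphically to $\prod_{b\ne a}\tC_b$. Global sections of $\sE$ on $Y$ are regular, and so are sections of $\E$.

Let $\sigma$ be a regular section of $\sJ^k\sE$ and let $\bar\sigma$ be its class modulo $\sJ^{k+1}\sE$. Locally on $\widetilde\Sigma$, the function $|\bar\sigma|^2$ is the sum of the squared moduli of the coefficients of $\bar\sigma$ in a flat orthonormal frame, and these coefficients are holomorphic. By the maximum principle $|\bar\sigma|^2$ is locally constant, and hence so are the coefficients. Thus $\bar\sigma$ is flat. As the monodromy is finite, $\bar\sigma$ lifts to a section of $\E^k$. Subtracting the lift from $\sigma$ leaves a regular section of $\sJ^{k+1}\sE$. By induction, every regular section lies in $\E$.

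For $\sE=\sQ$, this shows that local representatives $h$ of a global section satisfy $dh\in\sN$ outside $\Sigma\setminus\Sigma^\circ$. They do so everywhere, because $Y$ is Cohen--Macaulay. For $\sE=T^1_Y$, we have $T^1_Y=\bigoplus_aT^1_{C_a}\otimes\sO_{\Sigma_a}$ on a whole chart. The coefficients of a global section are locally constant on $\Sigma_a\cap\Sigma^\circ$, hence constant on $\Sigma_a$. So the section is the image of a closed form $\sum\pr_a^*\theta_a$.
\end{proof}

\section{Unobstructedness}\label{unobstructed}

For a Lagrangian deformation over $A$, consider the complex $\sK_A=[\sO_\sY\to\sZ_A]$ in degrees $0$ and $1$. Its cohomology sheaves are $A$ and $\sH_A$, and $H^0(\sO_\sY)=A$. This gives exact sequences
\begin{gather}
0\to H^1(Y,A)\to\HH^1(\sK_A)\to H^0(\sH_A)\xrightarrow{\partial_A}H^2(Y,A)\to\HH^2(\sK_A),\label{seq1}\\
0\to H^0(\sZ_A)\to\HH^1(\sK_A)\to H^1(\sO_\sY)\to H^1(\sZ_A)\to\HH^2(\sK_A).\label{seq2}
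\end{gather}

\begin{lemma}\label{degeneration}
The map $H^1(\sZ_A)\to\HH^2(\sK_A)$ is injective. For every quotient $A'$ of $A$, the map $H^0(\sZ_A)\to H^0(\sZ_{A'})$ is surjective.
\end{lemma}

\begin{proof}
The first claim is equivalent to the surjectivity of $\HH^1(\sK_A)\to H^1(\sO_\sY)$. Let $A=\C$. The map $\nu^*:H^1(\sO_Y)\to H^1(\sO_{\tY})$ factors through $\mathrm{Gr}^0_FH^1(Y,\C)$, and $H^1(Y,\C)$ surjects onto this space by (F1) and \cite{DB}. So $H^1(\sO_Y)$ is spanned by the image of $H^1(Y,\C)$ and by $\ker\nu^*$. A class in $\ker\nu^*$ is given by a cocycle $h_k-h_l$, where $(h_k)$ is a global section of $\sQ$. By Proposition \ref{maximum} it lifts to the cocycle $(h_k-h_l,dh_k)$ of $\sK$. This settles the case $A=\C$. Note for later use that all these lifts have residue zero.

In general, Proposition \ref{boundary} gives an exact sequence
\[
0\to H^0(\sH'_A)\to\ker\partial_A\to(\ker c)\otimes A\to0 .
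\]
By Lemma \ref{split}, $H^0(\sH'_A)\to H^0(\sH'_{A'})$ is surjective. Hence so is $\ker\partial_A\to\ker\partial_{A'}$, and by \eqref{seq1} so is $\HH^1(\sK_A)\to\HH^1(\sK_{A'})$. By induction we may assume that $A\to A'$ has a one-dimensional kernel. By flatness we then have a commutative diagram with exact rows
\[
\begin{array}{ccccccc}
\HH^1(\sK)&\to&\HH^1(\sK_A)&\to&\HH^1(\sK_{A'})&\to&0\\
\downarrow&&\downarrow&&\downarrow\\
H^1(\sO_Y)&\to&H^1(\sO_\sY)&\to&H^1(\sO_\sY\otimes_AA').
\end{array}
\]
The outer vertical maps are surjective, so the middle one is too. Since the left one is surjective, the kernel of the middle one maps onto the kernel of the right one. By \eqref{seq2}, this is the second claim.
\end{proof}

Define
\[
K=\{\alpha\in H^2(X,\C): i^*\alpha\in c(R)\otimes\C\}.
\]
By (F2) it contains $\omega$ and $\bar\omega$, so $K=\C\omega\oplus K^{1,1}\oplus\C\bar\omega$. We identify $T_0M=H^1(T_X)$ with $H^{1,1}(X)$ by means of $\omega$.

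\begin{theorem}\label{smooth}
The space $\Def(i)$ is smooth, all deformations of $i$ are Lagrangian, and the differential of $p$ at $0$ has image $K^{1,1}$.
\end{theorem}

\begin{proof}
Fix a relative symplectic form on the Kuranishi family. On the universal subspace over $\Def(i)$, the Poisson bracket defines a section of the second exterior power of the normal bundle. Since this subspace is proper and flat over the base, the vanishing of the section defines a closed subspace $D\subset\Def(i)$. We have $H^0(T_X)=0$, and $\omega_A$ is unique up to a factor in $1+\gm_A$. So the functor of Lagrangian deformations is prorepresented by $D\times(\C,1)$.

\emph{Step 1: $D$ is smooth.} Given a Lagrangian deformation over $A$, let $\T_A$ be the module of its Lagrangian extensions to $A[\eps]/(\eps^2)$. By the $T^1$-lifting theorem \cite{Ra92,Ka92,FM}, it suffices to show that $\T_A\to\T_{A'}$ is surjective for every quotient $A'$ of $A$.

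Locally, $(\sX,\omega_A)$ has only the trivial extension, whose automorphisms are the $1+\eps v_g$. So an element of $\T_A$ is given by a cocycle $(g_{kl})$ in $\sO_\sX/A$ and forms $\theta_k\in\sZ_A$ with $\theta_k-\theta_l=dg_{kl}$. This gives an exact sequence
\[
H^0(\sZ_A)\to\T_A\to H^1(\sO_\sX/A)\to H^1(\sZ_A).
\]
Since $H^1(\sO_\sX)=0$, the coboundary map identifies $H^1(\sO_\sX/A)$ with the kernel of $H^2(X,A)\to H^2(\sO_\sX)$. Let $\alpha$ be the class corresponding to $(g_{kl})$. The cochain $(g_{kl}|_\sY)$ shows that $i^*\alpha$ and $(dg_{kl})$ have the same image in $\HH^2(\sK_A)$, up to sign. By Lemma \ref{degeneration} and \eqref{seq1}, the class of $(dg_{kl})$ in $H^1(\sZ_A)$ therefore vanishes if and only if $i^*\alpha$ lies in the image of $\partial_A$. By Proposition \ref{boundary} this means $\alpha\in K\otimes A$. We obtain an exact sequence
\begin{equation}\label{T1}
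H^0(\sZ_A)\to\T_A\to\ker\bigl(K\otimes A\to H^2(\sO_\sX)\bigr)\to0 .
\end{equation}
The module $H^2(\sO_\sX)$ is free of rank one and compatible with base change. It is generated by the image of $\bar\omega\in K$. So the third term of \eqref{T1} surjects onto its analogue over $A'$. The first term does so by Lemma \ref{degeneration}. Hence $D$ is smooth. For $A=\C$, the sequence shows that $T_0D$ has image $K^{1,1}$ in $T_0M$.

\emph{Step 2: $D=\Def(i)$.} As $D$ is smooth, it is enough to compare tangent spaces. A first order deformation of $i$, with a lift of $\omega$, is given by $(g_{kl},\theta_k)$ as above, except that $\theta_k\in\sN$ is not yet known to be closed. The $d\theta_k$ glue to a section $\eta$ of $\bigwedge^2\sN$, and we must show that $\eta=0$.

The $\theta_k$ define a global section of $T^1_Y$. By Proposition \ref{maximum}, each $\theta_k$ is locally the sum of a closed form and the restriction of a holomorphic form on $X$. So $\eta$ is a holomorphic $2$-form on the projective manifold $\tY$. Its class on $Y^\reg$ is the restriction of $\pm j^*\alpha$, where $\alpha\in H^2(X,\C)$ corresponds to $(g_{kl})$. The class $j^*\alpha$ has type $(1,1)$ because $Y$ is Lagrangian, and the kernel of $H^2(\tY,\C)\to H^2(Y^\reg,\C)$ is spanned by divisor classes. Hence $[\eta]$ has type $(1,1)$, which forces $\eta=0$.
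\end{proof}

\section{The Hodge locus and its codimension}\label{formula}

Let $\mu:H^2(X,\C)\to H^{2n+2}(X,\C)$ be the cup product with $[Y]$.

\begin{proposition}\label{index}
We have $\ker\mu\subset K$.
\end{proposition}

\begin{proof}
It is enough to treat real classes $\alpha\in\ker\mu$. We will find $\rho\in R\otimes\R$ with $j^*\alpha=[\rho]$. Then $i^*\alpha=c(\rho)$ by Proposition \ref{boundary} and (F2).

Let $\Delta$ be the normalization of the normal crossing divisor $\nu^{-1}(\Sigma)$. In a chart it is $\coprod_aB_a\times\prod_{b\neq a}\tC_b$, with $a$ running over the singular factors. So there are an immersion $\iota:\Delta\to\tY$ and a finite unramified covering $\pi:\Delta\to\widetilde\Sigma$. We identify real divisors supported on $\nu^{-1}(\Sigma)$ with locally constant functions on $\Delta$. Fix a K\"ahler class $\kappa$ on $X$. Its pullbacks by finite maps are again K\"ahler classes, and we denote them by $\kappa$ too.

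Let $r$ be the number of components of $\tY$. For a locally constant function $w:\tY\to\R$, let $\rho_w$ be $\iota^*w$ minus its average over the fibers of $\pi$. In a chart, $w$ is a function on $\prod B_a$. On the $a$-th piece of $\Delta$ we then have $\rho_w=\Pi_aw$, where the operator $\Pi_a$ subtracts the average over $B_a$. The $\Pi_a$ are commuting orthogonal projections. We have $\nu_*\rho_w=0$ and
\[
\int_{\tY}w\,[\rho_w]\,\kappa^{n-1}=\int_\Delta\rho_w^2\,\kappa^{n-1}.
\]
So $[\rho_w]=0$ implies $\rho_w=0$. In that case $w$ is constant on the fibers of $\nu$, hence constant, as $Y$ is connected. The classes $[\rho_w]$ thus form a subspace $V\subset H^{1,1}(\tY,\R)$ of dimension $r-1$.

If $n=1$, then every $\rho_w$ lies in $R\otimes\R$ and $V$ consists of all classes of total degree zero. This proves the claim. Let $n\ge2$ and put $\langle x,x'\rangle=\int_{\tY}xx'\kappa^{n-2}$. We claim:
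\begin{equation}\label{positive}
\langle\rho_w,\rho_w\rangle\ge0,\quad\text{and equality implies }\rho_w\in R\otimes\R .
\end{equation}
Let $N_\iota$ be the normal bundle of $\iota$, and let $\Delta^{(2)}$ be the normalization of the double locus of $\nu^{-1}(\Sigma)$. For any locally constant function $\rho$ on $\Delta$,
\begin{equation}\label{selfint}
\langle\rho,\rho\rangle=\int_\Delta\rho^2\,c_1(N_\iota)\,\kappa^{n-2}+2\int_{\Delta^{(2)}}\rho'\rho''\,\kappa^{n-2},
\end{equation}
where $\rho'$ and $\rho''$ are the values of $\rho$ on the two sheets which meet along $\Delta^{(2)}$.

The first integral vanishes whenever $\rho$ sums to zero on each fiber of $\pi$. To see this we may assume that $\rho$ is integral, so that it is a section of $\sR$ over $\Sigma^\circ$. Apply the morphism $s:\sR\to\sD$ of Lemma \ref{split}. Along each branch of $\Sigma_a$ in a chart, $s(\rho)$ is represented by a function $u(z_a)$ of order $e\rho$ along $\Delta$. Its leading term is a frame of $N_\iota^{-e\rho}$ over the whole normalized branch. Over $\Sigma^\circ$, the ratio of the frames from two charts is the restriction of a unit of $\sO_Y$. By continuity this ratio is everywhere constant on the fibers of $\pi$. Hence $N_\iota^{-e\rho}=\pi^*L$ for a line bundle $L$ on $\widetilde\Sigma$, and the integral equals
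\[
-\frac1e\int_\Delta\rho\cdot\pi^*\bigl(c_1(L)\kappa^{n-2}\bigr)=0 .
\]

For the second integral, note that $\Delta^{(2)}$ is an unramified covering of the normalization of $\Sigma\setminus\Sigma^\circ$, with fibers $B_a\times B_b$, $a<b$. For $\rho=\rho_w$, the sum of $\rho'\rho''$ over such a fiber is
\[
\sum_{B_a\times B_b}(\Pi_aw)(\Pi_bw)=\sum_{B_a\times B_b}(\Pi_a\Pi_bw)^2\ \ge0 .
\]
If \eqref{selfint} is zero, then $\Pi_b\Pi_aw=0$ for all $a\ne b$ in every chart. Then $\Pi_aw$ depends only on the $a$-th variable, so $\rho_w\in R\otimes\R$. This proves \eqref{positive}.

By the Hodge index theorem on each component of $\tY$, a positive semidefinite subspace of $H^{1,1}(\tY,\R)$ has dimension at most $r$. The class $x=j^*\alpha$ has type $(1,1)$, and $\langle x,x\rangle=\langle x,\kappa\rangle=0$ because $\mu(\alpha)=0$. Both $x$ and $\kappa$ are orthogonal to $V$, because $\nu_*\rho_w=0$. So $V+\R\kappa+\R x$ is positive semidefinite, while $V+\R\kappa$ already has dimension $r$. Thus $x\in V+\R\kappa$, and pairing with $\kappa$ gives $x=[\rho_w]$ for some $w$. Finally, $\langle x,x\rangle=0$ implies $\rho_w\in R\otimes\R$ by \eqref{positive}.
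\end{proof}

\begin{theorem}\label{main}
Let $i:Y\into X$ be a connected polyplanar Lagrangian subvariety of an irreducible symplectic manifold. Then $\Def(i)$ and $M_{[Y]}$ are smooth, $p$ is a submersion onto $M_{[Y]}$, and $\codim_MM_{[Y]}=\rk\mu$. In particular, the Douady space of $X$ is smooth at $Y$.
\end{theorem}

\begin{proof}
By Theorem \ref{smooth}, $\Def(i)$ is smooth, so $p$ factors through the complex space $M_{[Y]}$. A vector $v\in H^1(T_X)$ is tangent to $M_{[Y]}$ if and only if $v\lrcorner[Y]=0$; see \cite[\S5.3]{Vo03}. For such $v$, contracting the identity $\omega\cup[Y]=0$ gives $\mu(v\lrcorner\,\omega)=0$. With Theorem \ref{smooth} and Proposition \ref{index} we get
\[
K^{1,1}=dp\bigl(T_0\Def(i)\bigr)\subset T_0M_{[Y]}\subset(\ker\mu)^{1,1}\subset K^{1,1}.
\]
So $\Def(i)\to M_{[Y]}$ has smooth source and is surjective on Zariski tangent spaces. Hence $M_{[Y]}$ is smooth and the map is a submersion. Since $\omega,\bar\omega\in\ker\mu$, we also obtain $K=\ker\mu$ and the codimension formula. The germ of the Douady space of $X$ at $Y$ is the fiber $p^{-1}(0)$.
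\end{proof}

\begin{corollary}
Let $Q\subset\P(H^2(X,\C))$ be the period domain. The period map identifies the image of $p$ with the germ of $\P(K)\cap Q$ at $[\omega]$.
\end{corollary}

\begin{proof}
Deformations of $Y$ are Lagrangian, so $\omega_t\in\ker\mu=K$ for $t$ in the image of $p$. Since $\bar\omega\in K$, the germ of $\P(K)\cap Q$ is smooth of dimension $\dim K-2=\dim M_{[Y]}$. The claim follows from the local Torelli theorem.
\end{proof}

\section{Applications and a counterexample}\label{applications}

We first give two conditions which imply the hypothesis of Theorem \ref{main}. The second is related to a result of Sevenheck and van Straten \cite{SvS04}, by which a singular Lagrangian complete intersection cannot be regular in codimension one.

\begin{proposition}\label{classes}
A Lagrangian germ $Y\subset(\C^{2n},0)$ is polyplanar in each of the following cases.
\begin{enumerate}
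\item Its embedding dimension is at most $n+1$.
\item It is a complete intersection with normal crossings in codimension one. In this case all singular factors are nodes.
\end{enumerate}
\end{proposition}

\begin{proof}
Split off smooth factors as in Proposition \ref{charts}. In case (1), at most a plane curve remains. In case (2), we may assume that the ideal $(g_1,\dots,g_n)$ of $Y$ lies in $\gm^2$.

Let $d\lambda=\omega$ and let $\widehat Y\to Y$ be a resolution. A neighborhood of the fiber over $0$ retracts onto this fiber, on which $\lambda$ vanishes. So $\lambda=dS$ on $\widehat Y$, with $S=0$ on the fiber. The two pullbacks of $S$ to the reduction of $\widehat Y\times_Y\widehat Y$ have the same differential, so they agree near the fiber over $0$. Thus $S$ descends to a continuous function on $Y$. It is holomorphic at normal crossing points, hence everywhere, as $Y$ is Cohen--Macaulay. Extend it to $\C^{2n}$. The vector field $\xi$ dual to $\lambda-dS$ is tangent to $Y$ and satisfies $L_\xi\omega=\omega$.

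Write $\xi=\sum h_kv_{g_k}$ on $Y^\reg$. At a normal crossing point, a chart shows that on each branch the $v_{g_k}$ generate the vector fields tangent to the double locus. By normality, the $h_k$ are therefore holomorphic on $\tY$. In particular $\xi(0)=0$.

Fix a branch $Y'$ of $Y$ and let $\widetilde\gm$ be the maximal ideal of its normalization. The $v_{g_k}$ lift to the normalization and preserve $\widetilde\gm$. Subtract from $\xi$ the constant combination of the $v_{g_k}$ given by the $h_k$ modulo $\widetilde\gm$. The resulting field $\xi'$ maps $\widetilde\gm^l$ to $\widetilde\gm^{l+1}$ for all $l$. So the semisimple part of $\xi'$, as a derivation of $\widehat\sO_Y$, acts trivially on $\widehat\sO_{Y'}$. As $L_{\xi'}\omega=\omega$, the generalized kernel of the linear part of $\xi'$ is isotropic. Hence at least $n$ of its eigenvalues are nonzero.

Let $T$ be a maximal torus in the identity component of the pro-algebraic group $\operatorname{Aut}\widehat\sO_Y$, and choose coordinates $t_1,\dots,t_{2n}$ which are $T$-eigenvectors. The identity component preserves each branch, and its maximal tori are conjugate \cite{HM}. So some element of $\operatorname{Lie}T$ acts trivially on $Y'$ and has nonzero weight on at least $n$ coordinates. These coordinates vanish on $Y'$, which is therefore a coordinate subspace.

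This holds for every branch, so the formal ideal of $Y$ is generated by squarefree monomials. Being a complete intersection, it is generated by $n$ pairwise coprime ones. They have degree at least two in $2n$ variables, so after renumbering they are $t_1t_2,\dots,t_{2n-1}t_{2n}$. By Artin approximation \cite{Ar}, $Y$ is a product of nodes.
\end{proof}

\begin{corollary}\label{nodal}
Let $Y\subset X$ be a connected Lagrangian local complete intersection with normal crossings in codimension one. Then $Y$ can be smoothed by a small deformation of $(X,Y)$ if and only if some balanced divisor with support $\nu^{-1}(\Sigma)$ has its class in $j^*H^2(X,\C)$. Moreover, $\Def^\lt(i)$ is smooth, and $M_Y=M'_Y$.
\end{corollary}

\begin{proof}
Let $R'\subset R\otimes\C$ be the preimage of $i^*H^2(X,\C)$ under $c$. It is defined over $\Q$, and by (F2) it consists of the $\rho$ with $[\rho]\in j^*H^2(X,\C)$.

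For a deformation over $A$, the local primitives of $\omega_A$ define a section of $\sH_A$, which $\partial_A$ maps to $\pm i^*[\omega_A]$. By Proposition \ref{boundary}, its residue defines a formal map $\varrho:\Def(i)\to R'$. By the Morse lemma, a singular factor can be written as $xy=\tau$ with $\tau\in\gm_A$ and area form $\sum w_{kl}x^ky^l\,dx\wedge dy$. The residue is then $\pm\sum_kw_{kk}\tau^{k+1}/(k+1)$, a unit multiple of $\tau$. So $\varrho^{-1}(0)$ is the completion of $\Def^\lt(i)$, and $d\varrho$ sends $(g_{kl},\theta_k)$ to $\pm\res\theta_k$.

Let $\alpha\in F^1H^2(X,\C)$ and $\rho\in R\otimes\C$ satisfy $i^*\alpha=2\pi\sqrt{-1}\,c(\rho)$. By \eqref{T1}, $\alpha$ lifts to $\T_\C$. The residue of the lift differs from $\rho$ by an element of $(\ker c)\otimes\C$. Every such element is the residue of a class in $\HH^1(\sK)$. By the first paragraph of the proof of Lemma \ref{degeneration}, it is even the residue of a class in $H^0(\sZ)$. So $\alpha$ has a lift with residue $\rho$.

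As $i^*\bar\omega=0$, it follows that $\varrho$ is a submersion. Thus $\Def^\lt(i)$ is smooth, and its tangent space has image $(\ker i^*)^{1,1}=(\ker j^*)^{1,1}$ in $T_0M$. By \cite[Lemma 2.5, Theorem 2.6]{Le16}, this is the tangent space of the manifold $M'_Y$, which contains the image of $\Def^\lt(i)$. Hence $M_Y=M'_Y$.

Suppose that $\rho\in R'$ has full support. Take an arc in $\Def(i)$, with parameter $t$, whose tangent vector has residue $\rho$. Near a given point of $Y$, the equation of each singular factor becomes $x_ay_a+t\phi_a+O(t^2)$ with $\phi_a$ a unit. On the fiber over a small $t\ne0$, its derivative in $z_a$ is bounded below by a multiple of $|t|^{1/2}$, while its derivatives in the other variables are $O(t)$. So this fiber is smooth. Conversely, if no element of $R'$ has full support, then one coefficient vanishes identically on $R'$. The corresponding node persists in all infinitesimal deformations, and hence in the universal family.
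\end{proof}

Connectedness is needed in Theorem \ref{main}, as two disjoint $(-2)$-curves on a K3 surface show. Some hypothesis on the singularities in codimension two is needed as well.

\begin{example}\label{counter}
Let $S$ be a K3 surface containing a chain $C_1,C_0,C_2$ of three $(-2)$-curves, with $C_0\cap C_k=\{p_k\}$ for $k=1,2$. Let $X=S^{[2]}$ and $Y=Y_0\cup Y_1\cup Y_2$. Here $Y_0=C_0^{[2]}$, and for $k=1,2$ the surface $Y_k$ is the closure of the set of pairs of distinct points with one point on $C_0$ and the other on $C_k$.

The surface $Y$ is connected and Lagrangian. At $\{p_1,p_2\}$ its ideal is $(x_1y_1,x_2y_2,y_1y_2)$, which is Cohen--Macaulay. Elsewhere $Y$ has normal crossings. This is clear except at subschemes supported at a node $xy=0$. There, up to exchanging $x$ and $y$, the ideals $(x^2+ax+b,\,y-cx-d)$ give coordinates on $X$, and $Y$ is a union of components of $\{d=ac,\ bc=0\}$.

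Let $S'$ be a very general small deformation of $S$ on which $C_0$ and $C_1+C_2$ remain of type $(1,1)$. Then $[Y]$ is a Hodge class on $X'=S'^{[2]}$. Indeed, $Y_0$ deforms with $C_0$. Moreover, $[Y_1]+[Y_2]$ is the image of $[C_0]\times[C_1+C_2]$ under the correspondence given by the blow-up of the diagonal of $S\times S$.

We show that no positive multiple of $[Y]$ is effective on $X'$. For $\alpha,\beta\in H^2(S)\subset H^2(X)$ and $C=C_1+C_2$ we have
\[
[Y]\,\alpha\beta=(\alpha C_0)(\beta C_0)+(\alpha C_0)(\beta C)+(\alpha C)(\beta C_0).
\]
In particular $[Y]\,\omega'\bar\omega'=0$ for the symplectic form $\omega'$ of $X'$. So every component $W$ of an effective cycle in a multiple of $[Y]$ is Lagrangian, and hence projective by (F1).

The rational N\'eron--Severi group of $S'$ is spanned by the orthogonal $(-2)$-classes $C_0$ and $C_0+C$. So $S'$ is not algebraic, and each of its irreducible curves has one of these two classes. The universal subscheme over $W$ is projective and thus does not dominate $S'$. The image of $W$ in the symmetric square therefore has dimension at most one, or has the form $\Gamma+\Gamma'$ for two irreducible curves. For $\alpha=[C_0]$ this gives $[W]\alpha^2\ge0$, since $(C_0\Gamma)(C_0\Gamma')\in\{0,4\}$. But $[Y]\alpha^2=4-8<0$.
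\end{example}

\subsection{Outlook}
The surface in Example \ref{counter} is not a local complete intersection. It is natural to ask whether Theorem \ref{main} holds for every connected reduced Lagrangian local complete intersection. We have not been able to decide this. Such a variety need not be polyplanar. For example, $x_1y_2+x_2^2=3x_1y_1+x_2y_2=0$ is the Lagrangian cone over the union of a twisted cubic and a tangent line, and its normalization is singular. Our proof uses the product structure at such points of codimension two, in particular to lift local deformations and to apply the maximum principle in Proposition \ref{maximum}.

\end{document}
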